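\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amssymb}

\title[Optimality of equal balls]{Optimality of equal balls for the
  higher eigenvalues of the Robin and Wentzell Laplacians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\divergence}{div}
\newcommand{\R}{\mathbb{R}}
\newcommand{\rb}{\partial^*}

\begin{document}

\begin{abstract}
  We prove that, among all bounded Lipschitz domains in $\R^N$ of
  volume $M$, the disjoint union of $k$ equal balls is the unique
  minimiser of the $k$th variational eigenvalue of the Robin
  $p$-Laplacian whenever the boundary parameter satisfies
  $0<\alpha\leq c\,(k/M)^{(p-1)/N}$, where $c>0$ depends only on $N$
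  and $p$. For $p=2$ this proves a conjecture of Antunes, Freitas and
  Kennedy, and the order $k^{1/N}$ of the threshold is optimal. In
  particular, for fixed $\alpha$ and $M$ the minimisation problem is
  solved for all but finitely many $k$. We deduce the sharp asymptotics
  of the optimal eigenvalues, and corresponding results for generalised
  Wentzell boundary conditions.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Let $N\geq2$, $1<p<\infty$ and $\alpha>0$. This paper concerns the
Robin eigenvalue problem
\begin{equation}
  \label{eq:robin}
  \begin{aligned}
    -\divergence(|\nabla u|^{p-2}\nabla u)&=\lambda|u|^{p-2}u
    \qquad&&\text{in $\Omega$},\\
    |\nabla u|^{p-2}\frac{\partial u}{\partial\nu}+\alpha|u|^{p-2}u&=0
    &&\text{on $\partial\Omega$},
  \end{aligned}
\end{equation}
on a bounded Lipschitz domain $\Omega\subset\R^N$ with outer unit
normal $\nu$. Its energy and its variational (Ljusternik--Schnirelman)
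eigenvalues are
\begin{equation}
  \label{eq:ls}
  Q(u;\Omega)=\int_\Omega|\nabla u|^p\,dx
  +\alpha\int_{\partial\Omega}|u|^p\,d\sigma,\qquad
  \lambda_k(\Omega,\alpha)=\inf_{\mathcal S}\max_{u\in\mathcal S}Q(u;\Omega).
\end{equation}
Here $\mathcal S$ runs over the compact symmetric subsets of $\{u\in
W^{1,p}(\Omega):\|u\|_p=1\}$ of genus at least $k$, that is, those
admitting no odd continuous map into $\R^{k-1}\setminus\{0\}$ (see
\cite{le}). For $p=2$ these are the usual eigenvalues, repeated
according to multiplicity. Given $M>0$, we study the problem
\begin{equation}
  \label{eq:min}
  \lambda_k^*(M,\alpha):=\inf\{\lambda_k(\Omega,\alpha):
  \Omega\subset\R^N\text{ bounded, Lipschitz, }|\Omega|=M\}.
\end{equation}

Write $D_k$ for the disjoint union of $k$ balls of volume $M/k$. For
every $\alpha>0$, the unique solution of \eqref{eq:min} is $D_1$ when
$k=1$ (see \cite{bd}, which extends work of Bossel and Daners) and
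$D_2$ when $k=2$ (Kennedy \cite{k09,k10}). For $p=2$ and $k\geq3$,
Kennedy \cite[Theorem~3.1]{k10} showed that each fixed $\Omega\neq D_k$
satisfies $\lambda_k(\Omega,\alpha)>\lambda_k(D_k,\alpha)$ for $\alpha$
below some $\alpha_\Omega>0$. Since $\alpha_\Omega$ depends on
$\Omega$, this does not make $D_k$ a minimiser for any $\alpha$.

On the basis of numerical evidence, Antunes, Freitas and Kennedy
\cite{afk} conjectured that $D_k$ is a minimiser on a whole interval
$0<\alpha<\alpha_k$, with $\alpha_k$ growing like $k^{1/N}$; see also
\cite[Open Problem~4.38]{bfk}. Freitas and Kennedy \cite{fk} proved
the analogue for disjoint unions of rectangles, with squares in place
of balls. For general domains, Bucur and Giacomini \cite{bg19} proved
that a relaxed form of \eqref{eq:min} has a solution, and Nahon
\cite{nahon} that relaxed solutions satisfy $\lambda_{k-1}=\lambda_k$
if $N\geq3$. To our knowledge, no minimiser has been identified for any
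$k\geq3$ and any $\alpha>0$.

In Section~\ref{sec:main} we prove the conjecture, in all dimensions
and for all $1<p<\infty$, together with uniqueness of the minimiser
(Theorem~\ref{th:main}). Thus $\alpha_\Omega$ can be chosen
independently of $\Omega$, and of order $(k/M)^{(p-1)/N}$.

In Section~\ref{sec:threshold} we find the asymptotics of
$\lambda_k^*$ as $k\to\infty$. They show that the upper bound of order
$k^{1/N}$ in \cite{afk} is asymptotically sharp, including its
constant. For $p=2$ we also show that the value of $\alpha$ up to which
$D_k$ is the unique minimiser is asymptotic to a positive multiple of
$(k/M)^{1/N}$ (Theorem~\ref{th:threshold}).

In Section~\ref{sec:wentzell} we transfer these results to the
generalised Wentzell problem
\begin{equation}
  \label{eq:wentzell}
  -\Delta u=\Lambda u\quad\text{in $\Omega$},\qquad
  \Delta u+\beta\frac{\partial u}{\partial\nu}+\gamma u=0
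  \quad\text{on $\partial\Omega$},
\end{equation}
with $\beta,\gamma>0$ (Theorem~\ref{th:wentzell}).

We first fix some conventions.

\begin{remark}
  \label{rem:conventions}
  (i) A bounded Lipschitz domain need not be connected. It has finitely
  many components, whose closures are disjoint. We write $\Omega=D_k$
  if these components are $k$ balls of volume $M/k$, in any position.

  (ii) We denote by $B(x,r)$ the open ball of centre $x$ and radius
  $r$, and put $B_r=B(0,r)$, $\omega=|B_1|$ and $p'=p/(p-1)$. The balls
  of $D_k$ have radius
  \[
    r_k:=\bigl(M/(k\omega)\bigr)^{1/N}.
  \]

  (iii) The symbol $\sigma$ stands for $(N-1)$-dimensional Hausdorff
  measure. We omit $dx$ from integrals over sets and $d\sigma$ from
  integrals over boundaries. When $p=2$, $\mu_k(\Omega)$ is the $k$th
  Dirichlet eigenvalue. The standard facts about eigenvalues that we
  use are stated in the appendix.
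\end{remark}

\section{The $k$th eigenvalue of the Robin $p$-Laplacian}
\label{sec:main}

\begin{theorem}
  \label{th:main}
  There is a constant $a_0=a_0(N,p)\in(0,1]$ with the following
  property. Let $k\geq1$, $M>0$ and
  \begin{equation}
    \label{eq:range}
    0<\alpha\leq a_0\,r_k^{1-p}=a_0\Bigl(\frac{k\omega}{M}\Bigr)^{(p-1)/N}.
  \end{equation}
  Then every bounded Lipschitz domain $\Omega\subset\R^N$ with
  $|\Omega|\leq M$ satisfies
  \[
    \lambda_k(\Omega,\alpha)\geq\lambda_k(D_k,\alpha),
  \]
  with equality if and only if $\Omega=D_k$.
\end{theorem}

The proof for $k=2$ in \cite{k09,k10} uses the two nodal domains of an
eigenfunction. A $k$th eigenfunction need not have $k$ nodal domains,
so we cut up $\Omega$ geometrically instead. After scaling to $r_k=1$,
we partition $\Omega$ into three kinds of pieces. Fewer than $k$ pieces
satisfy a uniform Poincar\'e and trace inequality, and on each of these
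we impose one constraint. Pieces of the second kind have volume at most
$\omega$ and do not touch one another, and on these we use the
Faber--Krahn inequality. The remainder has so much perimeter that it
absorbs the cost of cutting out the pieces of the second kind.

\begin{remark}
  \label{rem:main}
  (i) The constant $a_0$ can be computed from the proof, but it is very
  small. For $k\leq2$ no restriction on $\alpha$ is needed, by
  \cite{bd,k10}. For $p=2$ and $k\geq N+1$ a restriction of the form
  \eqref{eq:range} is necessary, by Theorem~\ref{th:threshold}(iii).

  (ii) Several of our tools have precedents. Passing to a subset with a
  controlled trace constant is an idea of Figalli, Maggi and Pratelli
  \cite{fmp}. The subsets in Lemma~\ref{lem:cell} are generalised
  Cheeger sets \cite{ps}, for which relative isoperimetric inequalities
  were studied by Saracco \cite{saracco}; we need constants depending
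  only on the dimension, and so give a full proof.
  Lemma~\ref{lem:density} is De Giorgi's classical density argument,
  and the truncation in Lemma~\ref{lem:rigid} is of the kind used in
  \cite{ck,nahon}. The main new ingredient is
  Proposition~\ref{prop:partition}.
\end{remark}

We recall some facts on sets of finite perimeter from
\cite[Chapters~12--18]{maggi} and \cite[Section~4.4]{afp}. Until the
end of the proof of Proposition~\ref{prop:partition}, a \emph{set}
means a bounded set of finite perimeter, and inclusions and partitions
are understood up to null sets. Let $\rb A$ be the reduced boundary of
$A$, $P(A)=\sigma(\rb A)$ its perimeter, and $A^{(1)}$ its set of
points of density one. The isoperimetric inequality reads $P(A)\geq
N\omega^{1/N}|A|^{1-1/N}$.

If $A$ is partitioned into finitely many sets $X_i$, then
$\sigma$-almost no point lies in three of the $\rb X_i$, and for
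continuous $f$
\begin{equation}
  \label{eq:partition}
  \sum_i\int_{\rb X_i}f=\int_{\rb A}f+2\sum_{i<j}\int_{\rb X_i\cap\rb X_j}f.
\end{equation}
For $T\subset A$ put $P(T;A):=\sigma(\rb T\cap A^{(1)})=\sigma(\rb
T\cap\rb(A\setminus T))$. Then
\begin{equation}
  \label{eq:split}
  P(T)+P(A\setminus T)=P(A)+2P(T;A).
\end{equation}
Let $f$ be locally Lipschitz and $A_t=A\cap\{f>t\}$. For almost every
$t$, $A_t$ has finite perimeter and, up to $\sigma$-null sets, $\rb
A_t$ is the disjoint union of $\rb A\cap\{f>t\}$ and $\rb A_t\cap
A^{(1)}$, on the latter of which $f=t$. For Borel $\psi\geq0$ we have
the coarea formula
\begin{equation}
  \label{eq:coarea}
  \int_\R\psi(t)P(A_t;A)\,dt=\int_A\psi(f)|\nabla f|.
\end{equation}
In particular $V(r)=|A\cap B(y,r)|$ satisfies $V'(r)=P(A\cap B(y,r);A)$
for almost every $r$.

\begin{definition}
  A set $A$ is \emph{$K$-cohesive} if it has a measurable subset
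  $A^\circ$ of positive measure, called a \emph{core}, such that
  \begin{equation}
    \label{eq:cohesive}
    \int_A|w-\bar w|+\int_{\rb A}|w-\bar w|\leq K\int_A|\nabla w|
    \qquad\text{for all }w\in C^1(\R^N),
  \end{equation}
  where $\bar w$ is the mean of $w$ over $A^\circ$.
\end{definition}

The theorem rests on the following purely geometric statement.

\begin{proposition}
  \label{prop:partition}
  There are constants $h\in(N,N+1]$ and $K\geq1$, depending only on
  $N$, such that every set $\Omega$ with $|\Omega|>0$ can be
  partitioned into sets $A_1,\ldots,A_m$, $E_1,\ldots,E_l$ and $G$
  (where $m$, $l$ or $|G|$ may be zero) with these properties:
  \begin{itemize}
  \item[(i)] $m<|\Omega|/\omega$, and each $A_j$ is $K$-cohesive;
  \item[(ii)] $|E_i|\leq\omega$ for each $i$, and the $E_i$ lie in
    pairwise disjoint closed balls;
  \item[(iii)] with $E=E_1\cup\ldots\cup E_l$, every set $S\subset G$
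    satisfies
    \[
      h|S|+2\sigma(\rb S\cap\rb E)\leq P(S).
    \]
  \end{itemize}
\end{proposition}

We need two lemmas for its proof. Fix
\[
  \eta:=16^{-N}\omega,\qquad R:=16^N+1.
\]

\begin{lemma}
  \label{lem:density}
  Let $y\in A^{(1)}$. Suppose that for almost every $r\in(0,1/4)$ the
  set $T=A\cap B(y,r)$ satisfies $P(T)\leq2P(T;A)+2N|T|$. Then $|A\cap
  B(y,1/4)|\geq\eta$.
\end{lemma}

\begin{proof}
  The function $V(r)=|A\cap B(y,r)|$ is positive and Lipschitz on
  $(0,1/4)$, and $V\leq4^{-N}\omega$. The isoperimetric inequality
  gives $2N|T|\leq P(T)/2$. Hence $N\omega^{1/N}V^{1-1/N}\leq
  P(T)\leq4V'$, that is, $(V^{1/N})'\geq\omega^{1/N}/4$ almost
  everywhere. Now integrate over $(0,1/4)$.
\end{proof}

It is essential in the next lemma that the radius $R$ does not depend
on $\delta$.

\begin{lemma}
  \label{lem:cell}
  For each $\delta\in(0,1/2]$ there are $h\in(N,N+1]$ and $K_0\geq1$,
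  depending only on $N$ and $\delta$, such that every set $S$ with
  $|S|>0$ and $P(S)\leq h|S|$ contains a $K_0$-cohesive set $C$ for
  which $|C|\geq(1-\delta)\omega$, and either $|C|>\omega$ or $C$ lies
  in a ball of radius $R$.
\end{lemma}

\begin{proof}
  Choose first $L\geq\max\{1,\omega^{1/N}\}$ large and then
  $\varepsilon\in(0,1/(2N)]$ small, so that, with $h:=N+1/L$, the
  number
  \[
    H:=(h+2N/L)\,(L^N/\omega)^\varepsilon>N
  \]
  satisfies $H\leq3N/2$ and $(N/H)^{2N}\geq1-\delta$.

  \emph{Choice of $C$.} Cut $S$ by a grid of cubes of side $L$. By
  Fubini's theorem, the sum of the perimeters of the pieces, averaged
  over all translations of the grid, is $P(S)+2N|S|/L$. So some piece
  $S'$ satisfies $0<|S'|\leq L^N$ and $P(S')\leq(h+2N/L)|S'|$. We
  minimise
  \[
    P(C)/v^{1-\varepsilon},\qquad v:=|C|/\omega,
  \]
  over sets $C\subset S'$ of positive measure. The value at $S'$ is at
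  most $H\omega$. If the value at $C$ is at most $H\omega$, then the
  isoperimetric inequality gives $v^{1/N-\varepsilon}\geq N/H$, whence
  $v\geq(N/H)^{2N}\geq1-\delta$. By compactness and lower
  semicontinuity there is therefore a minimiser $C$, and
  $|C|\geq(1-\delta)\omega$. Moreover
  \begin{equation}
    \label{eq:Cbounds}
    P(C)\leq Hv^{-\varepsilon}|C|\leq2N|C|,\qquad
    |C|\leq\kappa P(C),\quad\kappa:=L/(N\omega^{1/N}).
  \end{equation}
  The first bound uses $v^{-\varepsilon}\leq2^{1/4}$, and the second
  uses the isoperimetric inequality and $|C|\leq L^N$.

  \emph{Cohesion.} Let $T\subset C$ and $s=|T|/|C|$. By minimality,
  $P(T)\geq s^{1-\varepsilon}P(C)$ and $P(C\setminus
  T)\geq(1-s)^{1-\varepsilon}P(C)$. The second inequality,
  \eqref{eq:split} and \eqref{eq:Cbounds} give
  \begin{equation}
    \label{eq:inner}
    P(T)\leq2P(T;C)+sP(C)\leq2P(T;C)+2N|T|.
  \end{equation}
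  Since $s^{1-\varepsilon}-s\geq\varepsilon s\log(1/s)\geq\varepsilon
  s(1-s)$, and likewise with $1-s$ in place of $s$, the two
  inequalities together with \eqref{eq:split} give
  \begin{equation}
    \label{eq:relative}
    P(T;C)\geq\varepsilon s(1-s)P(C).
  \end{equation}
  Put $K_0:=4+2(1+\kappa)/\varepsilon$. By
  \eqref{eq:Cbounds}--\eqref{eq:relative},
  \[
    (1-s)\bigl(|T|+P(T)\bigr)\leq2P(T;C)+(1+\kappa)s(1-s)P(C)
    \leq\tfrac12K_0P(T;C).
  \]
  Adding the same estimate for $C\setminus T$, we obtain
  \begin{equation}
    \label{eq:twosided}
    (1-s)\bigl(|T|+P(T)\bigr)+s\bigl(|C\setminus T|+P(C\setminus T)\bigr)
    \leq K_0P(T;C).
  \end{equation}
  Let $w\in C^1(\R^N)$ have mean $\bar w$ over $C$, and put
  $s(t)=|C\cap\{w>t\}|/|C|$. Then $w-\bar
  w=\int_\R(1_{\{w>t\}}-s(t))\,dt$. For almost every $t$, the integral
  of $|1_{\{w>t\}}-s(t)|$ over $C$ plus its integral over $\rb C$ is at
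  most the left side of \eqref{eq:twosided} with $T=C\cap\{w>t\}$.
  Integrating in $t$ and using \eqref{eq:coarea} proves
  \eqref{eq:cohesive}, with core $C$ and constant $K_0$.

  \emph{Diameter.} Let $x\in C^{(1)}$ and suppose $|C\setminus
  B(x,R)|>0$. By \eqref{eq:relative}, $r\mapsto|C\cap B(x,r)|$ has
  positive derivative almost everywhere in $(0,R)$. So for
  $j=0,\ldots,R-1$ there is $y_j\in C^{(1)}$ with $j<|y_j-x|<j+1/2$.
  The balls $B(y_j,1/4)$ are disjoint, and \eqref{eq:inner} and
  Lemma~\ref{lem:density} give $|C|\geq R\eta>\omega$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:partition}]
  Put $d:=2(3R+2)^N$ and $\delta:=16^{-N}/(2d)$. Take $h$ and $K_0$
  from Lemma~\ref{lem:cell} for this $\delta$, and put $K:=4K_0$. Note
  that $h\leq2N$.

  \emph{Step 1: two maximal families.} Choose a maximal family
  $A_1,\ldots,A_{m_0}$ of disjoint $K$-cohesive subsets of $\Omega$ of
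  volume greater than $\omega$. It is finite and possibly empty. Let
  $\Omega_1$ be the rest of $\Omega$. Then
  \begin{equation}
    \label{eq:nobig}
    \text{every $K$-cohesive subset of $\Omega_1$ has volume at most $\omega$.}
  \end{equation}
  Next choose a maximal family $C_1,\ldots,C_n$ of disjoint
  $K_0$-cohesive subsets of $\Omega_1$ such that
  $|C_j|\geq(1-\delta)\omega$ and $C_j\subset B(x_j,R)$ for some point
  $x_j$. Let $G_0$ be the rest of $\Omega_1$. By Lemma~\ref{lem:cell},
  \eqref{eq:nobig} and maximality,
  \begin{equation}
    \label{eq:G0}
    P(S)>h|S|\qquad\text{for all }S\subset G_0\text{ with }|S|>0.
  \end{equation}

  \emph{Step 2: counting.} Let $J\subset\{1,\ldots,n\}$ be maximal
  subject to $|x_i-x_j|\geq2R+2$ for distinct $i,j\in J$. The balls
  $B(x_i,R+1)$, $i\in J$, are disjoint. Each $C_j$ lies in
  $B(x_i,3R+2)$ for some $i\in J$, so a comparison of volumes gives
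  $n\leq d\,\#J$. Put
  \[
    I:=\{i\in J:|G_0\cap B(x_i,R+1)|<\eta\}.
  \]
  We append the sets $C_j$ with $j\notin I$ to the list
  $A_1,\ldots,A_{m_0}$, which gives $m=m_0+n-\#I$ disjoint $K$-cohesive
  sets. Since $|G_0|\geq\eta\,\#(J\setminus I)$,
  \begin{align*}
    \frac{|\Omega|}{\omega}-m
    &\geq\sum_{j\leq m_0}\Bigl(\frac{|A_j|}{\omega}-1\Bigr)
    -n\delta+\#I+16^{-N}\#(J\setminus I)\\
    &\geq\sum_{j\leq m_0}\Bigl(\frac{|A_j|}{\omega}-1\Bigr)+n\delta,
  \end{align*}
  where we used $16^{-N}\#J\geq2n\delta$. The last expression is
  positive unless $m_0=n=0$, in which case $m=0$. This proves (i).

  \emph{Step 3: enlarging the remaining sets.} Put
  $C_I:=\bigcup_{i\in I}C_i$. By compactness and lower semicontinuity
  there is a set $E$ minimising
  \[
    P(E)-h|E|\qquad\text{subject to}\qquad C_I\subset E\subset C_I\cup G_0.
  \]
  Put $G:=G_0\setminus E$. Comparing $E$ with $E\cup S$ for $S\subset
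  G$, and using \eqref{eq:partition}, gives the inequality in (iii).
  Comparing $E$ with $E\setminus T$, and using \eqref{eq:split}, gives
  \begin{equation}
    \label{eq:Einner}
    P(T)\leq2P(T;E)+h|T|\qquad\text{for all }T\subset E\setminus C_I.
  \end{equation}

  Let $i\in I$, and suppose that some $y\in E^{(1)}$ satisfies
  $R+\frac14\leq|y-x_i|\leq R+\frac34$. The ball $B(y,1/4)$ lies in
  $B(x_i,R+1)\setminus B(x_i,R)$, and so does not meet $C_I$. By
  \eqref{eq:Einner} and Lemma~\ref{lem:density} we get $|G_0\cap
  B(y,1/4)|\geq\eta$, contrary to $i\in I$. Thus $E$ has measure zero
  in each of these shells. Define
  \[
    E_i:=E\cap B(x_i,R+\tfrac14),\qquad i\in I.
  \]
  These sets lie in disjoint closed balls, and they are at positive
  distance from $E':=E\setminus\bigcup_iE_i\subset G_0$. Hence
  $P(E';E)=0$, and \eqref{eq:Einner} and \eqref{eq:G0} force $|E'|=0$.
  So $E=\bigcup_{i\in I}E_i$.

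  \emph{Step 4: the volume of $E_i$.} By \eqref{eq:nobig}, it remains
  only to show that $E_i$ is $K$-cohesive. The set $T_i:=E_i\setminus
  C_i$ lies in $G_0\cap B(x_i,R+1)$, so $|T_i|<\eta$. For $T\subset
  T_i$ the isoperimetric inequality therefore gives $16N|T|\leq P(T)$,
  and then \eqref{eq:Einner} gives $P(T)\leq\frac{16}{7}P(T;E)$.
  Consequently
  \[
    |T|+P(T)\leq3P(T;E)\leq3P(T;T_i)+3\sigma(\rb T\cap\rb C_i).
  \]
  Let $w\in C^1(\R^N)$, let $\bar w$ be its mean over the core of
  $C_i$, and put $f=|w-\bar w|$. Take $T=T_i\cap\{f>t\}$, note that
  $\rb T\subset\{f\geq t\}$, and integrate over $t>0$. This yields
  \[
    \int_{T_i}f+\int_{\rb T_i}f\leq3\int_{T_i}|\nabla w|+3\int_{\rb C_i}f.
  \]
  Since $\rb E_i\subset\rb C_i\cup\rb T_i$ up to a $\sigma$-null set,
  \[
    \int_{E_i}f+\int_{\rb E_i}f
    \leq3\int_{T_i}|\nabla w|+4\Bigl(\int_{C_i}f+\int_{\rb C_i}f\Bigr)
    \leq4K_0\int_{E_i}|\nabla w|.
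  \]
  Thus $E_i$ is $K$-cohesive, and (ii) follows.
\end{proof}

We now return to the eigenvalue problem. With $h$ and $K$ as in
Proposition~\ref{prop:partition}, choose $a_0\in(0,1]$ such that
\begin{equation}
  \label{eq:a0}
  (p-1)\,a_0^{1/(p-1)}\leq
  \min\Bigl\{\frac{h-N}{2},\ \bigl((N+2)K\bigr)^{-p'}\Bigr\}.
\end{equation}
For the rest of this section, let $0<\alpha\leq a_0$ and
$\lambda:=\lambda_1(B_1,\alpha)$. Then $\lambda\leq N\alpha$ by
Lemma~\ref{lem:basic}(iii). If $X$ is a bounded set of finite perimeter
and $u\in C^1(\R^N)$, we define $Q(u;X)$ as in \eqref{eq:ls}, with $\rb
X$ in place of $\partial X$; for Lipschitz domains this changes
nothing. We shall use Young's inequality in the form
\begin{equation}
  \label{eq:young}
  b\,p|u|^{p-1}|\nabla u|\leq|\nabla u|^p+(p-1)b^{p'}|u|^p,\qquad b>0.
\end{equation}

\begin{lemma}
  \label{lem:energy}
  Let $\Omega$ be a bounded Lipschitz domain, partitioned as in
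  Proposition~\ref{prop:partition}, and put
  $\ell_j(u):=\int_{A_j^\circ}|u|^{p-1}u$. If $u\in W^{1,p}(\Omega)$
  and $\ell_j(u)=0$ for $j=1,\ldots,m$, then
  \[
    Q(u;\Omega)-\lambda\int_\Omega|u|^p
    \geq\frac{\alpha(h-N)}{2}\int_{\Omega\setminus E}|u|^p.
  \]
\end{lemma}

\begin{proof}
  First let $u\in C_c^\infty(\R^N)$ be arbitrary, and put $f=|u|^p$. We
  apply \eqref{eq:partition} to the partition $A_1,\ldots,A_m,E,G$ of
  $\Omega$. Every interface other than $\rb G\cap\rb E$ lies in some
  $\rb A_j$, and $Q(u;E)=\sum_iQ(u;E_i)$. Hence
  \begin{equation}
    \label{eq:three}
    \begin{split}
      Q(u;\Omega)-\lambda\int_\Omega f
      \geq{}&\sum_{j}\Bigl[\int_{A_j}|\nabla u|^p
      -\alpha\int_{\rb A_j}f-\lambda\int_{A_j}f\Bigr]\\
      &+\sum_i\Bigl[Q(u;E_i)-\lambda\int_{E_i}f\Bigr]\\
      &+\Bigl[Q(u;G)-2\alpha\int_{\rb G\cap\rb E}f-\lambda\int_Gf\Bigr].
    \end{split}
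  \end{equation}

  For the first sum, apply \eqref{eq:cohesive} to $w=|u|^{p-1}u\in
  C^1(\R^N)$ and multiply by $(N+2)\alpha$. Using \eqref{eq:young} with
  $b=(N+2)K\alpha$, and then \eqref{eq:a0}, we get
  \[
    (N+2)\alpha\Bigl(\int_{A_j}f+\int_{\rb A_j}f\Bigr)
    \leq\int_{A_j}|\nabla u|^p+\alpha\int_{A_j}f+c_j|\ell_j(u)|,
  \]
  with $c_j$ independent of $u$. As $\lambda\leq N\alpha$, the $j$th
  term is at least $\alpha\int_{A_j}f-c_j|\ell_j(u)|$.

  The terms of the second sum are nonnegative by Lemma~\ref{lem:fk},
  because $|E_i|\leq\omega$.

  For the last term, take $S=G\cap\{f>t\}$ in
  Proposition~\ref{prop:partition}(iii) and integrate over $t>0$:
  \[
    h\int_Gf+2\int_{\rb G\cap\rb E}f\leq\int_{\rb G}f+\int_G|\nabla f|.
  \]
  Multiplying by $\alpha$ and using \eqref{eq:young} with $b=\alpha$,
  we see that the last term of \eqref{eq:three} is at least
  $\alpha\bigl(h-N-(p-1)\alpha^{1/(p-1)}\bigr)\int_Gf$.

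  By \eqref{eq:a0} and $h-N\leq1$, we conclude that
  \[
    Q(u;\Omega)-\lambda\int_\Omega|u|^p
    \geq\frac{\alpha(h-N)}{2}\int_{\Omega\setminus E}|u|^p
    -\sum_jc_j|\ell_j(u)|.
  \]
  Both sides are continuous on $W^{1,p}(\Omega)$, in which the
  restrictions of functions in $C_c^\infty(\R^N)$ are dense. So this
  inequality holds on all of $W^{1,p}(\Omega)$.
\end{proof}

The last lemma deals with the case of equality.

\begin{lemma}
  \label{lem:rigid}
  Let $\Omega$ be a bounded Lipschitz domain. Suppose $v\in
  W^{1,p}(\Omega)$ satisfies $0<|\{v\neq0\}|\leq\omega$ and
  $Q(v;\Omega)\leq\lambda\int_\Omega|v|^p$. Then some component of
  $\Omega$ is a ball of radius $1$.
\end{lemma}

\begin{proof}
  Replacing $v$ by $|v|$, we may assume $v\geq0$. Given $\tau>0$,
  choose $\varphi\in C^1(\R)$ with $\varphi=0$ on $(-\infty,\tau]$,
  $\varphi=1$ on $[2\tau,\infty)$ and $0\leq\varphi'\leq2/\tau$. Let
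  $v_n\in C_c^\infty(\R^N)$ converge to $v$ in $W^{1,p}(\Omega)$. By
  convergence in measure, there are $\rho_n\to1$ with
  $|\Omega\cap\{v_n>\tau\}|\leq\omega\rho_n^N$. For $\tau<t<2\tau$,
  apply Lemma~\ref{lem:fk} to $v_n$ on $\Omega\cap\{v_n>t\}$ with
  radius $\rho_n$. Multiply by $\varphi'(t)$, integrate using
  \eqref{eq:coarea}, and let $n\to\infty$. The result is
  \[
    \int_\Omega\varphi(v)|\nabla v|^p
    +\alpha\int_{\partial\Omega}\varphi(v)v^p
    +\alpha\int_\Omega\varphi'(v)v^p|\nabla v|
    \geq\lambda\int_\Omega\varphi(v)v^p.
  \]
  Subtracting this from the hypothesis on $v$ gives
  \[
    \int_{\{0<v<\tau\}}|\nabla v|^p\leq\lambda\omega(2\tau)^p
    +\frac{2\alpha}{\tau}(2\tau)^p\int_{\{0<v<2\tau\}}|\nabla v|.
  \]
  By H\"older's inequality, $g(\tau):=\tau^{-p}\int_{\{0<v<\tau\}}
  |\nabla v|^p$ therefore satisfies
  \[
    g(\tau)\leq c\,\bigl(1+g(2\tau)^{1/p}\bigr),
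  \]
  with $c$ independent of $\tau$. Since $p>1$, the sequence $g(2^{-j})$
  is bounded by induction. Thus $\min\{2^jv,1\}$ is bounded in
  $W^{1,p}(\Omega)$, and its limit $1_{\{v>0\}}$ belongs to
  $W^{1,p}(\Omega)$.

  A Sobolev function taking only the values $0$ and $1$ is constant on
  components. So, up to a null set, $\{v>0\}$ is a union of components
  of $\Omega$. One of them, say $U$, satisfies
  $\lambda_1(U,\alpha)\leq\lambda$, and $|U|\leq\omega$. By
  Lemmas~\ref{lem:basic}(i) and~\ref{lem:known}(i), $U$ is a ball of
  radius $1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
  By Lemma~\ref{lem:basic} we may assume $r_k=1$, so that $M=k\omega$,
  $\alpha\leq a_0$ and $\lambda_k(D_k,\alpha)=\lambda$. Let
  $|\Omega|\leq k\omega$ and $\Omega\neq D_k$. We must show that
  $\lambda_k(\Omega,\alpha)>\lambda$.

  Let $U_1,\ldots,U_q$ be those components of $\Omega$ which are balls
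  of radius $1$, and let $\Omega'$ be the union of the others. Then
  $q\leq k-1$ and $|\Omega'|\leq(k-q)\omega$. Apply
  Proposition~\ref{prop:partition} to $\Omega'$, taking $m=0$ if
  $\Omega'$ is empty. In either case $m\leq k-q-1$. Let $Z$ be the set
  of $u\in W^{1,p}(\Omega)$ with $\|u\|_p=1$ and
  \begin{equation}
    \label{eq:constraints}
    \ell_j(u)=0\quad(1\leq j\leq m),\qquad
    \int_{U_i}|u|^{p-1}u=0\quad(1\leq i\leq q).
  \end{equation}
  These at most $k-1$ functionals are odd and continuous on
  $L^p(\Omega)$. Hence every set $\mathcal S$ in \eqref{eq:ls} meets
  $Z$, and $\lambda_k(\Omega,\alpha)\geq\inf_ZQ(\,\cdot\,;\Omega)$. By
  Rellich's theorem and weak lower semicontinuity, the infimum is
  attained at some $u\in Z$.

  Suppose $Q(u;\Omega)\leq\lambda$. The quantity
  $Q(u;X)-\lambda\int_X|u|^p$ is nonnegative for $X=U_i$ by the
  definition of $\lambda$, and for $X=\Omega'$ by
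  Lemma~\ref{lem:energy}. So it vanishes in each case. On $U_i$, this
  makes $u$ a multiple of the positive first eigenfunction
  (Lemma~\ref{lem:known}(ii)), and \eqref{eq:constraints} forces $u=0$
  there. On $\Omega'$, Lemma~\ref{lem:energy} shows that $u=0$ almost
  everywhere outside $E$.

  By Proposition~\ref{prop:partition}(ii) there are smooth cut-off
  functions $\chi_i$ with disjoint supports such that $\chi_i=1$ on
  $E_i$. Then $u=\sum_i\chi_iu$ on $\Omega'$, and both
  $Q(\,\cdot\,;\Omega')$ and $\|\cdot\|_p^p$ are additive over this
  sum. Hence some $v=\chi_iu\neq0$ satisfies
  $Q(v;\Omega')\leq\lambda\int_{\Omega'}|v|^p$, while
  $|\{v\neq0\}|\leq|E_i|\leq\omega$. By Lemma~\ref{lem:rigid},
  $\Omega'$ has a component which is a ball of radius $1$. This
  contradicts the definition of $\Omega'$. Therefore
  $\lambda_k(\Omega,\alpha)\geq Q(u;\Omega)>\lambda$.
\end{proof}

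\section{On the optimal values and the range of optimality}
\label{sec:threshold}

Theorem~\ref{th:main} applies to all sufficiently large $k$ when
$\alpha$ and $M$ are fixed. Here we draw the consequences for
$\lambda_k^*$, and examine how far the range \eqref{eq:range} could be
extended. For $p=2$, let $\alpha_k^*(M)\in(0,\infty]$ be the supremum
of those $\bar\alpha$ for which $D_k$ is the unique solution of
\eqref{eq:min} for every $\alpha\in(0,\bar\alpha)$.

\begin{theorem}
  \label{th:threshold}
  \begin{itemize}
  \item[(i)] If \eqref{eq:range} holds, then
    \[
      N\alpha\Bigl(\frac{k\omega}{M}\Bigr)^{1/N}-(p-1)\alpha^{p'}
      \leq\lambda_k^*(M,\alpha)\leq
      N\alpha\Bigl(\frac{k\omega}{M}\Bigr)^{1/N}.
    \]
    In particular, $k^{-1/N}\lambda_k^*(M,\alpha)\to
    N\alpha(\omega/M)^{1/N}$ as $k\to\infty$, for all $\alpha,M>0$.
  \item[(ii)] For all $k\geq1$ and $\alpha,M>0$, the ratio of
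    $\lambda_k^*(M,\alpha)$ to
    \[
      \min\bigl\{\alpha(k/M)^{1/N},\,(k/M)^{p/N}\bigr\}
    \]
    lies between two positive constants depending only on $N$ and $p$.
  \item[(iii)] Let $p=2$. There is $a^*=a^*(N)<\infty$ such that $D_k$
    is not a solution of \eqref{eq:min} if $k\geq N+1$ and $\alpha
    r_k\geq a^*$.
  \item[(iv)] Let $p=2$. The numbers $r_k\alpha_k^*(M)$ do not depend
    on $M$ and are nonincreasing in $k$. Their limit $a_\infty$ lies in
    $[a_0,a^*]$, and so
    \[
      \alpha_k^*(M)\sim a_\infty(k\omega/M)^{1/N}\qquad\text{as }k\to\infty.
    \]
  \end{itemize}
\end{theorem}

\begin{remark}
  (i) For $p=2$ the upper bound in (i) is from \cite{afk}, where its
  optimality was left open. The order $k^{1/N}$ of the lower bound,
  without the sharp constant, can also be obtained from heat kernel
  bounds such as those in \cite{daners}. The competitor in (iii) is the
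  one used in \cite{afk} for $N=2$, and (iv) uses the familiar device
  of adding a ball, as in the gap estimate there.

  (ii) The formulation of the conjecture in \cite{fk} contains the
  further assertion that $D_k$ fails to be optimal for \emph{every}
  $\alpha$ beyond the threshold. We do not prove this. Part (iii) gives
  it for $k\geq N+1$ and $\alpha\geq(a^*/a_0)\,\alpha_k^*(M)$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{th:threshold}]
  (i) By Theorem~\ref{th:main},
  $\lambda_k^*=r_k^{-p}\lambda_1(B_1,\alpha r_k^{p-1})$. Now apply
  Lemma~\ref{lem:basic}(iii).

  (ii) Put $a=\min\{\alpha r_k^{p-1},a_0\}$. Monotonicity in $\alpha$,
  Theorem~\ref{th:main}, Lemma~\ref{lem:basic}(iii) and \eqref{eq:a0}
  give
  \[
    \lambda_k^*\geq r_k^{-p}\lambda_1(B_1,a)\geq(N-\tfrac12)\,a\,r_k^{-p}.
  \]
  Conversely, $\lambda_k^*\leq\lambda_1(B_{r_k},\alpha)
  \leq\min\{N\alpha/r_k,\,c(N,p)r_k^{-p}\}$, as one sees by testing
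  with a constant and with a function vanishing on the boundary.

  (iii) We may assume $r_k=1$. The second Dirichlet eigenvalue of $B_1$
  has multiplicity $N$. We claim that
  \[
    \bigl(\mu_{N+1}(B_1)/\mu_1(B_1)\bigr)^{N/2}<N+1.
  \]
  For $N=2$ the left side is $(j_{1,1}/j_{0,1})^2<2.6$, where
  $j_{\nu,1}$ is the first positive zero of the Bessel function
  $J_\nu$. For $N\geq3$ use the inequality $\mu_2\leq(1+4/N)\mu_1$ of
  \cite{ppw,thompson}. The number $(1+4/N)^{N/2}$ is less than $3.6$,
  $4.1$, $4.4$, $4.7$ for $N=3,4,5,6$ respectively, and is always less
  than $e^2<8$. This proves the claim.

  So there is $\rho$ with $\rho^N<N+1$ and
  $\mu_{N+1}(B_\rho)<\mu_1(B_1)$. By Lemma~\ref{lem:known}(iii) there
  is $a^*$, depending only on $N$, such that
  \[
    \lambda_{N+1}(B_\rho,\alpha)\leq\mu_{N+1}(B_\rho)
    \leq\lambda_1(B_1,\alpha)\qquad\text{for all }\alpha\geq a^*.
  \]
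  For such $\alpha$, the disjoint union of $B_\rho$ and $k-N-1$ unit
  balls has $k$th eigenvalue at most $\lambda_1(B_1,\alpha)$ and volume
  less than $k\omega$. Dilating it to volume $k\omega$ strictly lowers
  this eigenvalue, by Lemma~\ref{lem:basic}(i).

  (iv) Independence of $M$ follows by scaling. Suppose that $\Omega$
  has volume $k\omega$, is not a union of $k$ unit balls, and satisfies
  $\lambda_k(\Omega,\alpha)\leq\lambda_1(B_1,\alpha)$. Adding a
  disjoint unit ball gives a domain with the same three properties for
  $k+1$. This proves the monotonicity. The bounds on the limit follow
  from Theorem~\ref{th:main} and (iii).
\end{proof}

\section{On the higher eigenvalues of the Wentzell Laplacian}
\label{sec:wentzell}

Let $p=2$, and let $\Lambda_k(\Omega)=\Lambda_k(\Omega,\beta,\gamma)$
be the $k$th eigenvalue of \eqref{eq:wentzell}, counted with
multiplicity. In \cite[Theorem~4.1(iii)]{k10} it was shown that
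$\Lambda_k(\Omega)>\Lambda_k(D_k)$ for $\Omega\neq D_k$ when
$\gamma/\beta$ is below a bound depending on $\Omega$. We remove this
dependence. For $a>0$ put
\[
  \Gamma_k(a):=\frac{a\beta}{r_k}+\frac{\lambda_1(B_1,a)}{r_k^2}.
\]

\begin{theorem}
  \label{th:wentzell}
  Let $k\geq1$ and $M,\beta,\gamma>0$, and let $a_0=a_0(N,2)$ and $a^*$
  be as in Theorems~\ref{th:main} and~\ref{th:threshold}.
  \begin{itemize}
  \item[(i)] If $\gamma\leq\Gamma_k(a_0)$, then $D_k$ is the unique
    minimiser of $\Lambda_k$ among bounded Lipschitz domains of volume
    $M$. In particular, this holds for every $\beta>0$ once
    $\gamma r_k^2\leq\lambda_1(B_1,a_0)$.
  \item[(ii)] If $k\geq N+1$ and $\gamma\geq\Gamma_k(a^*)$, then $D_k$
    is not a minimiser.
  \end{itemize}
\end{theorem}

\begin{proof}
  We use the reduction to the Robin problem in \cite[Lemma~4.2]{k10}:
  $\Lambda_k(\Omega)=\gamma-\beta\,\alpha(\Omega)$, where
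  $\alpha(\Omega)$ is the unique real solution of
  \[
    \beta\alpha+\lambda_k(\Omega,\alpha)=\gamma,
  \]
  the left side being continuous and strictly increasing in
  $\alpha\in\R$. Put $\hat\alpha:=\alpha(D_k)$, which is positive
  because $\lambda_k(D_k,0)=0$. By monotonicity,
  $\Lambda_k(\Omega)-\Lambda_k(D_k)$ has the same sign as
  $\lambda_k(\Omega,\hat\alpha)-\lambda_k(D_k,\hat\alpha)$. By scaling,
  $\gamma=\Gamma_k(\hat\alpha r_k)$, and $\Gamma_k$ is strictly
  increasing. So $\hat\alpha r_k\leq a_0$ in case (i) and $\hat\alpha
  r_k\geq a^*$ in case (ii). The assertions now follow from
  Theorems~\ref{th:main} and~\ref{th:threshold}(iii).
\end{proof}

\appendix

\section{Auxiliary facts about Robin eigenvalues}

Throughout, $\Omega$ is a bounded Lipschitz domain and $\alpha>0$.

\begin{lemma}
  \label{lem:basic}
  \begin{itemize}
  \item[(i)] $\lambda_k(\Omega,\alpha)$ is positive and nondecreasing
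    in $\alpha$, and $\lambda_k(t\Omega,\alpha)=
    t^{-p}\lambda_k(\Omega,t^{p-1}\alpha)$ for $t>0$. The function
    $t\mapsto\lambda_k(t\Omega,\alpha)$ is continuous and strictly
    decreasing.
  \item[(ii)] $\lambda_k(D_k,\alpha)=\lambda_1(B_{r_k},\alpha)$.
  \item[(iii)] $N\alpha-(p-1)\alpha^{p'}\leq\lambda_1(B_1,\alpha)\leq
    N\alpha$.
  \end{itemize}
\end{lemma}

\begin{proof}
  (i) Positivity, monotonicity and the scaling law follow from
  \eqref{eq:ls}. For $t\geq1$, \eqref{eq:ls} and the scaling law give
  $t^{-p}\lambda_k(\Omega,\alpha)\leq\lambda_k(t\Omega,\alpha)\leq
  t^{-1}\lambda_k(\Omega,\alpha)$, which implies the last assertion.

  (ii) We have $\lambda_k(D_k,\alpha)\geq\lambda_1(D_k,\alpha)=
  \lambda_1(B_{r_k},\alpha)$. For the reverse inequality, take for
  $\mathcal S$ the unit sphere in the span of the first eigenfunctions
  of the $k$ balls. It has genus $k$ by the Borsuk--Ulam theorem.

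  (iii) For the upper bound, test with a constant. For the lower bound,
  the divergence theorem applied to $|u|^px$ gives
  $N\int_{B_1}|u|^p\leq\int_{\partial B_1}|u|^p+
  p\int_{B_1}|u|^{p-1}|\nabla u|$. Multiply by $\alpha$ and use
  \eqref{eq:young}.
\end{proof}

The next lemma lists results that we quote: (i) is
\cite[Theorem~1.1]{bd}, and for (ii) and (iii) see \cite{le} and
\cite[Proposition~2.3 and Lemma~A.1]{k10}.

\begin{lemma}
  \label{lem:known}
  \begin{itemize}
  \item[(i)] If $\Omega$ is connected and $|B_\rho|=|\Omega|$, then
    $\lambda_1(\Omega,\alpha)\geq\lambda_1(B_\rho,\alpha)$, with
    equality only if $\Omega$ is a ball.
  \item[(ii)] If $\Omega$ is connected, the minimisers of
    $Q(u;\Omega)/\|u\|_p^p$ are the nonzero multiples of a single
    positive function.
  \item[(iii)] If $p=2$, then $\lambda_k(\Omega,\alpha)\leq
    \mu_k(\Omega)$, and $\lambda_1(\Omega,\alpha)\to\mu_1(\Omega)$ as
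    $\alpha\to\infty$.
  \end{itemize}
\end{lemma}

Finally, we need the Faber--Krahn inequality on sets of finite
perimeter. For $p=2$ a more general version is proved in \cite{bg10}.
For smooth functions an approximation argument suffices.

\begin{lemma}
  \label{lem:fk}
  Let $X$ be a bounded set of finite perimeter with
  $|X|\leq\omega\rho^N$, and let $u\in C^1(\R^N)$. Then
  $Q(u;X)\geq\lambda_1(B_\rho,\alpha)\int_X|u|^p$.
\end{lemma}

\begin{proof}
  We may assume $|X|>0$. By \cite[Theorem~13.8]{maggi} there are smooth
  open sets $X_n$, all lying in a fixed ball, such that $|X_n\triangle
  X|\to0$ and $\int_{\partial X_n}f\to\int_{\rb X}f$ for every
  continuous $f$. Thus $Q(u;X_n)\to Q(u;X)$. Define $\rho_n$ by
  $|X_n|=\omega\rho_n^N$. Applying Lemmas~\ref{lem:known}(i)
  and~\ref{lem:basic}(i) to each component of $X_n$, we get
  $Q(u;X_n)\geq\lambda_1(B_{\rho_n},\alpha)\int_{X_n}|u|^p$. Let
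  $n\to\infty$ and use Lemma~\ref{lem:basic}(i) again.
\end{proof}

\end{document}
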